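\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Orb}{\overline{\mathcal O_{\mathbf p}(\Delta_X^d)}}

\title[Polynomial diagonal orbit closures]
{A short proof that polynomial diagonal orbit closures of minimal
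nilrotations are connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ouyang, Qiu, and Ye proved that polynomial diagonal orbit closures of a
minimal nilrotation on a connected nilmanifold are connected. We give a
short proof of their theorem that needs neither a decomposition into
components nor an induction on the nilpotency step. The orbit lies in an
explicit connected subnilmanifold, and one application of Leibman's density
criterion shows that it is dense there. The argument therefore also
determines the orbit closure.
\end{abstract}

\maketitle

\section{Introduction}

The polynomial recurrence theorems of Bergelson and Leibman \cite{BL}
provide simultaneous returns of a set at the times $p_1(n),\ldots,p_d(n)$,
for any integer polynomials $p_i$ without constant term. If the $k$th power
of the transformation is ergodic or minimal, one expects to be able to
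prescribe $n$ modulo $k$ as well. For linear polynomials, this was proved in
ergodic theory by Host and Kra \cite{HK} for $d=3$ and by Frantzikinakis
\cite{Fra04} in general. The topological version is due to Glasner, Huang,
Shao, Weiss, and Ye \cite{GHSWY}, who conjectured that it holds for
polynomials of every degree.

Glasscock, Koutsogiannis, Le, Moreira, Richter, and Robertson \cite{GKLMRR}
showed that this conjecture is equivalent to a connectedness property of
nilsystems. Ouyang, Qiu, and Ye \cite{OQY} recently established that
property. Our purpose is to give a simpler proof of it.

\subsection{The connectedness problem}

Let $G$ be a nilpotent Lie group, possibly disconnected, with identity
component $G^0$. Let $\Gamma\leq G$ be a \emph{lattice}, that is, a discrete
cocompact subgroup. An element $a\in G$ acts on the \emph{nilmanifold}
$X=G/\Gamma$ by the \emph{nilrotation} $T(g\Gamma)=ag\Gamma$, which is
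\emph{minimal} if all its orbits are dense. A polynomial in
$\Q[t_1,\ldots,t_m]$ is \emph{integer-valued} if it maps $\Z^m$ into $\Z$.
For a tuple $\mathbf p=(p_1,\ldots,p_d)$ of such polynomials, put
\[
\Orb:=\overline{\bigl\{(T^{p_1(\bn)}z,\ldots,T^{p_d(\bn)}z):
z\in X,\ \bn\in\Z^m\bigr\}}\subseteq X^d.
\]

By the work of Leibman \cite{Lei05}, this set is a finite union of connected
subnilmanifolds. In \cite{Lei10} he computed it when the $p_i$ are linear,
when $G$ is connected, and when $G^0$ is abelian. That it is connected for
every minimal nilrotation on a connected nilmanifold is the content of
\cite[Conjecture~1.5]{GKLMRR}.

\subsection{Main results}

\begin{maintheorem}[Ouyang--Qiu--Ye]\label{thm:main}
Let $m,d\geq1$, let $X=G/\Gamma$ be a connected nilmanifold, and let $T$ be
a minimal nilrotation of $X$, induced by $a\in G$. Let $p_1,\ldots,p_d$ be
integer-valued polynomials in $m$ variables with $p_i(\mathbf 0)=0$. Then
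$\Orb$ is connected.
\end{maintheorem}

In \cite{OQY} the polynomials have integer coefficients; allowing
integer-valued ones costs nothing here. Zero and repeated polynomials are
also permitted. For the consequences concerning recurrence in residue
classes, we refer to \cite[Section~6]{OQY}.

The proof gives a formula for the orbit closure. As $X$ is connected, there
is $\gamma\in\Gamma$ with $a\in G^0\gamma$. Consider the abstractly
generated subgroup
\begin{equation}\label{eq:Hhat}
\widehat H:=\Bigl\langle (x,\ldots,x),\
\bigl(\beta^{p_i(\bn)}\gamma^{-p_i(\bn)}\bigr)_{i=1}^d:
x\in G^0,\ \beta\in G^0\gamma,\ \bn\in\Z^m\Bigr\rangle\leq (G^0)^d.
\end{equation}
This group is Leibman's \cite[Section~11]{Lei10}. We take its definition
from \cite[Section~1.3]{OQY}, with $\gamma$ in place of $\gamma^{-1}$.

\begin{maintheorem}\label{thm:formula}
In the setting of Theorem~\ref{thm:main},
\[
\Orb=\widehat H\,\Gamma^d/\Gamma^d.
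\]
In particular, all minimal nilrotations by elements of one coset of $G^0$
have the same polynomial diagonal orbit closures.
\end{maintheorem}

Theorem~\ref{thm:formula} is not stated in \cite{OQY}. There $\widehat H$
appears only in a counterexample to Leibman's conjecture on its lower
central series. Our argument needs no information about that series.

\subsection{Proof strategy and organization}

The proof in \cite{OQY}, the only earlier one known to us, begins with the
decomposition of the orbit closure into components. The group that defines
these components is not known in advance. It is studied by induction on the
nilpotency step, and each stage involves tangent spaces of the polynomial
slices, a family of rational ideals, and the characters of a residual torus.

We begin instead with an explicit connected group $H$, obtained by letting
the translation vary over its whole coset. The orbit lies in the
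subnilmanifold defined by $H$. If it is not dense there, Leibman's criterion
gives a nonzero homomorphism $\eta:H\to\R$ that is integral along the orbit.
For fixed $\bn$, we study
\[
\beta\longmapsto
\eta\Bigl(\bigl(\beta^{p_i(\bn)}\gamma^{-p_i(\bn)}\bigr)_{i=1}^d\Bigr)
\]
as a function of the \emph{translation} $\beta$. It is linear in
$\log\beta$ and invariant under conjugation, so it is the restriction of a
homomorphism. Modulo $1$, this homomorphism defines a $T$-invariant function
on $X$, and minimality forces it to vanish. Thus $\eta$ vanishes on the
generators of $H$, a contradiction.

Several ingredients come from earlier work. The affine model, its
suspension, and the logarithmic derivative \eqref{eq:Psi} are those of
\cite[Section~3]{OQY}, where the suspension is credited to \cite{DSS}. That
paper also uses this derivative to produce horizontal functionals that
conflict with minimality \cite[Lemmas~4.4 and~5.5]{OQY}. Writing down a
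candidate group and testing density on its horizontal torus is a familiar
method for linear patterns; compare \cite{Zie,BHK,Lei10,GT}. Our
contribution is to carry out this test for arbitrary polynomials, without
computing the torus, by varying $\beta$. This replaces Sections~4 and~5 of
\cite{OQY}. No result of that paper is assumed.

Section~\ref{sec:prelim} states the background results.
Section~\ref{sec:model} constructs $H$, and Section~\ref{sec:characters}
proves Theorem~\ref{thm:main}. Section~\ref{sec:formula} deduces
Theorem~\ref{thm:formula}.

\section{Preliminaries}\label{sec:prelim}

The identity of a group is denoted by $e$, and the differential at $e$ of a
Lie group homomorphism $\varphi$ by $\varphi_*$.

\subsection{Nilpotent Lie groups}

Let $K$ be a connected, simply connected nilpotent Lie group with Lie
algebra $\mathfrak k$. We use the following facts from
\cite[Sections~1.2 and~5.1]{CG}.

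\begin{enumerate}[label=\textup{(N\arabic*)},leftmargin=*]
\item\label{N1} The map $\exp:\mathfrak k\to K$ is a diffeomorphism, and
$\log(\exp v\exp w)$ is a Lie polynomial in $v,w$ with rational coefficients
(the Baker--Campbell--Hausdorff formula). The connected Lie subgroups of $K$
are the sets $\exp\mathfrak h$ with $\mathfrak h$ a subalgebra, and they are
closed and simply connected. We put $x^u:=\exp(u\log x)$ for $u\in\R$.

\item\label{N2} There is a basis $w_1,\ldots,w_q$ of $\mathfrak k$ such that
each $x\in K$ equals $\exp(c_1w_1)\cdots\exp(c_qw_q)$, where the $c_j$ are
polynomial functions of $\log x$.

\item\label{N3} If $\Lambda$ is a lattice in $K$, then
$\mathfrak k_\Q:=\operatorname{span}_\Q\log\Lambda$ is a Lie algebra over
$\Q$ with $\mathfrak k_\Q\otimes\R=\mathfrak k$. If a subalgebra
$\mathfrak h$ is spanned by elements of $\mathfrak k_\Q$, then
$\Lambda\cap\exp\mathfrak h$ is a lattice in $\exp\mathfrak h$.
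\end{enumerate}

A smooth curve $c$ in $K$ has left logarithmic derivative
$\omega(c):=c^{-1}c'$, with values in $\mathfrak k$. For smooth curves
$c,c_1,c_2$ and a continuous homomorphism $\eta:K\to\R$,
\begin{equation}\label{eq:calculus}
\omega(c_1c_2)=\Ad(c_2^{-1})\,\omega(c_1)+\omega(c_2),
\qquad
(\eta\circ c)'=\eta_*(\omega(c)).
\end{equation}

\subsection{Density of polynomial sequences}

The one result we need about dynamics on nilmanifolds is the following case
of \cite[Theorem~C]{Lei05}; see also \cite[Proposition~4.2]{BLL}.

\begin{theorem}[Leibman]\label{thm:Leibman}
Let $H$ be a connected nilpotent Lie group with a lattice $\Theta$. Let
$h(\bn)=a_1^{q_1(\bn)}\cdots a_J^{q_J(\bn)}$ for $\bn\in\Z^r$, where
$a_j\in H$ and the $q_j$ are integer-valued polynomials. If the image of
$h(\Z^r)$ in the torus $H/[H,H]\Theta$ is dense, then so is its image in
$H/\Theta$.
\end{theorem}

We combine it with Weyl's theorem \cite{Weyl}: if a real polynomial $Q$ in
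$r$ variables has an irrational nonconstant coefficient, then the averages
of $e^{2\pi iQ}$ over $\{1,\ldots,M\}^r$ tend to $0$ as $M\to\infty$.

\begin{corollary}\label{cor:criterion}
Let $H$ be a connected, simply connected nilpotent Lie group with a lattice
$\Theta$. Suppose that $h:\Z^r\to H$ satisfies $h(\mathbf 0)=e$, that
$\log h$ is a polynomial map, and that the image of $h(\Z^r)$ in $H/\Theta$
is not dense. Then some nonzero continuous homomorphism $\eta:H\to\R$ takes
integer values on $\Theta$ and on $h(\Z^r)$.
\end{corollary}

\begin{proof}
Write $h$ in the coordinates \ref{N2} and split each coordinate into
monomials. This puts $h$ in the form required by
Theorem~\ref{thm:Leibman}, so its image in $H/[H,H]\Theta$ is not dense. By
Weyl's equidistribution criterion, this torus has a nontrivial character
whose averages along $h$ over the cubes $\{1,\ldots,M\}^r$ do not tend to
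$0$. As $H$ is simply connected, the character lifts to a nonzero continuous
homomorphism $\eta_0:H\to\R$ with $\eta_0(\Theta)\subseteq\Z$. The
polynomial $\eta_0\circ h=(\eta_0)_*\circ\log h$ vanishes at $\mathbf 0$,
and by Weyl's theorem its other coefficients are rational. Multiply $\eta_0$
by a common denominator.
\end{proof}

\section{Affine reduction and the ambient subnilmanifold}\label{sec:model}

From now on we assume the hypotheses of Theorem~\ref{thm:main}. We first
choose a presentation of $(X,T)$ in which real powers make sense. We then
construct a connected subnilmanifold of $X^d$ that contains the orbit.

\subsection{The suspended affine model}

\begin{lemma}\label{lem:model}
There is a connected, simply connected nilpotent Lie group $L$ with Lie
algebra $\mathfrak l=\mathfrak n\oplus\R S$, where $\mathfrak n$ is an ideal
of codimension one, such that the following holds for $N:=\exp\mathfrak n$
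and $\tau:=\exp S$. There are a lattice $\Lambda\leq N$ normalized by
$\tau$, an element $\alpha\in N\tau$, and a homeomorphism $X\cong N/\Lambda$
under which
\begin{equation}\label{eq:iterates}
T^k(x\Lambda)=\alpha^kx\tau^{-k}\Lambda\qquad(k\in\Z,\ x\in N).
\end{equation}
Moreover, $\mathfrak n_\Q\oplus\Q S$ is closed under brackets.
\end{lemma}

\begin{proof}
The $G^0$-orbits in the connected space $X$ are open, so $G=G^0\Gamma$. Fix
$\gamma\in\Gamma$ with $a\in G^0\gamma$. Let $\pi:N\to G^0$ be the universal
cover, let $\mathfrak n$ be the Lie algebra of $N$, and put
$\Lambda:=\pi^{-1}(G^0\cap\Gamma)$. The map $x\Lambda\mapsto\pi(x)\Gamma$ is
a continuous open bijection $N/\Lambda\to X$, so the discrete subgroup
$\Lambda$ is a lattice. The automorphism $g\mapsto\gamma g\gamma^{-1}$ of
$G^0$ lifts to an automorphism $A$ of $N$ with $A(\Lambda)=\Lambda$. Choose
$b\in N$ with $a=\pi(b)\gamma$. Then $T(x\Lambda)=bA(x)\Lambda$.

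The map $g\mapsto\gamma g\gamma^{-1}g^{-1}$ fixes $e$ and has differential
$A_*-\operatorname{id}$ there. Since $G$ is nilpotent, some iterate of this
map is constant. Hence $A_*$ is unipotent, and $D:=\log A_*$ is nilpotent.
The identity $e^{uD}[v,w]=[e^{uD}v,e^{uD}w]$ is polynomial in $u$ and holds
for $u\in\Z$, hence for $u\in\R$. Its derivative at $0$ says that $D$ is a
derivation.

Define $\mathfrak l:=\mathfrak n\oplus\R S$ by $[S,v]:=Dv$. For $u\in\R$ and
$v\in\mathfrak n$, the operator $\operatorname{ad}(uS+v)$ maps $\mathfrak l$
into $\mathfrak n$ and acts as $uD$ on each successive quotient of the lower
central series of $\mathfrak n$. It is therefore nilpotent, and
$\mathfrak l$ is nilpotent by Engel's theorem. Let $L\supseteq N$ be the
corresponding simply connected group. The automorphism
$x\mapsto\tau x\tau^{-1}$ of $N$ has differential $e^D=A_*$, so it equals
$A$. Thus \eqref{eq:iterates} holds with $\alpha:=b\tau$.

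Finally, $A_*$ preserves $\log\Lambda$, and $D$ is a rational polynomial in
$A_*$. Hence $D\mathfrak n_\Q\subseteq\mathfrak n_\Q$.
\end{proof}

We identify $X$ with $N/\Lambda$. The quotient map $L\to L/N\cong\R$ sends
$\exp(uS+v)$ to $u$, so $N\tau=\exp(S+\mathfrak n)$.

\subsection{Varying the translation}

For $\beta\in N\tau$, $\bt\in\R^m$, and $x\in N$, define
\[
g_\beta(\bt,x):=
\bigl(\beta^{p_i(\bt)}\,x\,\tau^{-p_i(\bt)}\bigr)_{i=1}^d\in N^d.
\]
By \eqref{eq:iterates},
\begin{equation}\label{eq:orbit}
g_\alpha(\bn,x)\Lambda^d=\bigl(T^{p_i(\bn)}(x\Lambda)\bigr)_{i=1}^d
\qquad(\bn\in\Z^m).
\end{equation}
Since $g_\tau(\mathbf 0,x)=(x,\ldots,x)$, there are two factorizations
\begin{equation}\label{eq:factor}
g_\beta(\bt,x)
=g_\beta(\bt,e)\,g_\tau(\bt,x)
=g_\tau(\mathbf 0,x)\,g_{x^{-1}\beta x}(\bt,e).
\end{equation}
Let $\mathfrak h\subseteq\mathfrak n^d$ be the Lie algebra generated by the
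vectors
\begin{equation}\label{eq:generators}
\log g_\beta(\bn,x)\qquad(\beta\in N\tau,\ \bn\in\Z^m,\ x\in N),
\end{equation}
and put $H:=\exp\mathfrak h$ and $\Theta:=H\cap\Lambda^d$.

\begin{lemma}\label{lem:H}
The group $\Theta$ is a lattice in $H$, and $g_\beta(\bt,x)\in H$ for all
$\beta\in N\tau$, $\bt\in\R^m$, and $x\in N$.
\end{lemma}

\begin{proof}
Take coordinates on $\mathfrak n$ from a basis of $\mathfrak n_\Q$. By
\ref{N1} and the last assertion of Lemma~\ref{lem:model},
\[
(v,\bt,w)\longmapsto\log g_{\exp(S+v)}(\bt,\exp w)
\]
is a polynomial map on $\mathfrak n\times\R^m\times\mathfrak n$ with
coefficients in $\mathfrak n_\Q^d$. A real polynomial that vanishes on
$\mathfrak n\times\Z^m\times\mathfrak n$ is zero. Hence these coefficients
and the vectors \eqref{eq:generators} are annihilated by the same linear
functionals, and so they have the same span. It follows that $\mathfrak h$
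contains every value of the map. It also follows that $\mathfrak h$ is
generated, and therefore spanned, by elements of $\mathfrak n_\Q^d$. Now
apply \ref{N3}.
\end{proof}

Consequently, $Y:=H\Lambda^d/\Lambda^d$ is a compact connected subset of
$X^d$, homeomorphic to $H/\Theta$. By \eqref{eq:orbit}, it contains
$C:=\Orb$.

\section{Horizontal characters and density}\label{sec:characters}

We now show that $C=Y$. The following lemma is the reason for including
every $\beta\in N\tau$ in the definition of $H$.

\subsection{Linearity in the translation}

\begin{lemma}\label{lem:linear}
Let $\eta:H\to\R$ be a continuous homomorphism, and let $\bn\in\Z^m$. There
is a linear functional $\ell:\mathfrak l\to\R$ with $\ell(S)=0$ and
\[
\eta\bigl(g_\beta(\bn,e)\bigr)=\ell(\log\beta)\qquad(\beta\in N\tau).
\]
\end{lemma}

\begin{proof}
Put $q_i(s):=p_i(s\bn)$. Given $v\in\mathfrak n$, let $\beta:=\exp(S+v)$ and
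$c(s):=g_\beta(s\bn,e)$. Then $c(0)=e$, and $c$ is a smooth curve in $H$ by
Lemma~\ref{lem:H}. By \eqref{eq:calculus}, its $i$th coordinate
$\beta^{q_i}\tau^{-q_i}$ has logarithmic derivative
$q_i'\Ad(\tau^{q_i})(S+v)-q_i'S$. Since $\Ad(\tau^u)$ fixes $S$,
\begin{equation}\label{eq:Psi}
\omega(c)(s)=\Psi_s(v):=
\bigl(q_i'(s)\Ad(\tau^{q_i(s)})v\bigr)_{i=1}^d.
\end{equation}
As $v$ was arbitrary, the linear map $\Psi_s$ sends all of $\mathfrak n$
into $\mathfrak h$. Using \eqref{eq:calculus} again, we get
\[
\eta\bigl(g_\beta(\bn,e)\bigr)=\eta(c(1))
=\int_0^1\eta_*\bigl(\Psi_s(v)\bigr)\,ds.
\]
The integral is linear in $v$. Extend it to $\mathfrak l$ by $\ell(S):=0$.
\end{proof}

\subsection{Elimination of the obstruction}

\begin{proposition}\label{prop:dense}
One has $C=Y$.
\end{proposition}

\begin{proof}
Suppose that $C\neq Y$.

\medskip\noindent\emph{Step 1: a character that vanishes on $C$.}
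We use the standard device of sweeping out the diagonal with one more
parameter. For $(\bn,k)\in\Z^{m+1}$, put
$h(\bn,k):=g_\alpha(\bn,\alpha^k\tau^{-k})\in H$. Then $h(\mathbf 0,0)=e$,
and $\log h$ is polynomial by \ref{N1}. With $z_0:=e\Lambda$, equations
\eqref{eq:iterates} and \eqref{eq:orbit} give
\[
h(\bn,k)\Lambda^d=\bigl(T^{p_i(\bn)}T^kz_0\bigr)_{i=1}^d.
\]
By minimality, the closure of these points is $C$, so they are not dense in
$Y$. Corollary~\ref{cor:criterion} gives a nonzero continuous homomorphism
$\eta:H\to\R$ with integer values on $\Theta$ and on every $h(\bn,k)$. The
induced continuous map $Y\to\R/\Z$ vanishes on a dense subset of $C$, hence
on $C$. By \eqref{eq:orbit},
\begin{equation}\label{eq:integral}
\eta\bigl(g_\alpha(\bn,x)\bigr)\in\Z\qquad(\bn\in\Z^m,\ x\in N).
\end{equation}

\medskip\noindent\emph{Step 2: conjugation invariance.}
By \eqref{eq:factor} and \eqref{eq:integral},
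\[
\eta\bigl(g_\tau(\bn,x)\bigr)
=\eta\bigl(g_\alpha(\bn,x)\bigr)-\eta\bigl(g_\alpha(\bn,e)\bigr)\in\Z.
\]
This integer depends continuously on $x$ in the connected group $N$, and it
is $0$ at $x=e$. So it is $0$ for all $x$ and all $\bn$, including
$\bn=\mathbf 0$. Applying $\eta$ to \eqref{eq:factor} now yields
\begin{equation}\label{eq:invariance}
\eta\bigl(g_\beta(\bn,x)\bigr)
=\eta\bigl(g_\beta(\bn,e)\bigr)
=\eta\bigl(g_{x^{-1}\beta x}(\bn,e)\bigr)
\end{equation}
for all $\beta\in N\tau$, $\bn\in\Z^m$, and $x\in N$.

\medskip\noindent\emph{Step 3: a homomorphism on $L$.}
Fix $\bn\in\Z^m$, and let $\ell$ be given by Lemma~\ref{lem:linear}. By
\eqref{eq:invariance},
\[
\ell\bigl(\Ad(x^{-1})(S+v)\bigr)=\ell(S+v)
\qquad(x\in N,\ v\in\mathfrak n).
\]
Take $x=\exp(sw)$ and differentiate at $s=0$. This gives $\ell([w,S+v])=0$
for all $v,w\in\mathfrak n$, and these brackets span
$[\mathfrak l,\mathfrak l]$. By the Baker--Campbell--Hausdorff formula,
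$\chi:=\ell\circ\log$ is therefore a homomorphism $L\to\R$. It satisfies
\[
\chi(\tau)=0,\qquad
\chi(\beta)=\eta\bigl(g_\beta(\bn,e)\bigr)\quad(\beta\in N\tau).
\]

\medskip\noindent\emph{Step 4: minimality.}
Let $\lambda\in\Lambda$. Since $\tau$ normalizes $\Lambda$, we have
$(\lambda\tau)^k\tau^{-k}\in\Lambda$ for every $k\in\Z$. Thus
$g_{\lambda\tau}(\bn,e)\in\Theta$, and
$\chi(\lambda)=\chi(\lambda\tau)\in\Z$. Hence
\[
f:X\to\R/\Z,\qquad f(x\Lambda):=\chi(x)+\Z,
\]
is well defined and continuous. By \eqref{eq:integral},
$\chi(\alpha)\in\Z$, so \eqref{eq:iterates} gives $f\circ T=f$. As $T$ is
minimal, $f$ is constant. This means that $\chi(N)\subseteq\Z$, and so
$\chi(N)=\{0\}$ by connectedness. Therefore $\chi$ vanishes on $N\tau$, and
\eqref{eq:invariance} shows that
\[
\eta\bigl(g_\beta(\bn,x)\bigr)=0\qquad(\beta\in N\tau,\ x\in N).
\]

Since $\bn$ was arbitrary, the Lie algebra homomorphism $\eta_*$ vanishes on
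all the generators \eqref{eq:generators} of $\mathfrak h$. Thus $\eta=0$,
contrary to its choice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:dense}, the orbit closure is
$H\Lambda^d/\Lambda^d$, a continuous image of the connected group $H$.
\end{proof}

\begin{remark}
Step~2 uses the whole diagonal, and the orbit closure of a single diagonal
point can be disconnected. For irrational $\xi$, consider the minimal
nilrotation $T(x,y)=(x+\xi,\,y+2x+\xi)$ of $(\R/\Z)^2$ and the point
$z=(1/4,0)$. The second coordinate of $T^nz$ minus the first coordinate of
$T^{n^2}z$ equals $n/2-1/4$. So a continuous function takes exactly two
values on the closure of $\{(T^nz,T^{n^2}z):n\in\Z\}$.
\end{remark}

\section{Identification with Leibman's subgroup}\label{sec:formula}

It remains to express $Y$ in the original presentation. For this step alone
we use Yamabe's theorem \cite{Yam} that every path-connected subgroup of a
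Lie group is a connected Lie subgroup.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Carry out the construction of Lemma~\ref{lem:model} with the element
$\gamma$ in \eqref{eq:Hhat}. Let $H'\leq H$ be the abstract group generated
by the elements $g_\beta(\bn,x)$ with $\beta\in N\tau$, $\bn\in\Z^m$, and
$x\in N$. Moving $\beta$ to $\tau$ and $x$ to $e$ joins each generator to
$g_\tau(\bn,e)=e$ by a path in $H'$. Thus $H'$ is path-connected. By
Yamabe's theorem and \ref{N1}, $\log H'$ is a Lie algebra. It contains the
vectors \eqref{eq:generators}, so $H'=H$.

By \eqref{eq:factor}, $H$ is therefore generated by the diagonal of $N^d$
and the elements $g_\beta(\bn,e)$. The covering map $\pi$ extends to a
homomorphism $N\rtimes\langle\tau\rangle\to G$ that sends $\tau$ to $\gamma$
and $N\tau$ onto $G^0\gamma$. Applied in each coordinate, it maps these
generators onto those in \eqref{eq:Hhat}. So our identification of
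$N/\Lambda$ with $G/\Gamma$ carries $Y$ onto
$\widehat H\,\Gamma^d/\Gamma^d$, and the formula follows from
Proposition~\ref{prop:dense}. The last assertion holds because the same
$\gamma$ serves for every element of the coset $G^0a$.
\end{proof}

\end{document}
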